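\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathfrak F}
\newcommand{\RQ}{\mathbf{RQ}}
\newcommand{\BB}{\mathbf{BB}}
\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\D}{\Diamond}

\begin{document}

\title[Topological completeness for $\R\times\Q$]{Topological completeness for the product of the real and rational lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the McKinsey--Tarski theorem, the real line $\R$, the rational line $\Q$, and the Cantor space $\C$ all have the modal logic $\Sf$. In two dimensions, with horizontal and vertical interior as modalities, the logic of $\Q\times\Q$ is the fusion $\Sf\oplus\Sf$, but completeness of the fusion fails as soon as one factor is replaced by $\R$.

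In this paper we determine the logic of $\R\times\Q$. It is obtained from the fusion by adding two explicit families of axioms, both instances of the Baire category theorem. It has the finite model property and is decidable, but it is not finitely axiomatizable. We obtain the same logic if $\R$ is replaced by $\C$, by the irrationals, or by any Euclidean space. We also axiomatize the logic of all products of two second countable Baire spaces, and prove that it is decidable and is the logic of the square of a single subspace of $\R$.
\end{abstract}

\maketitle

\section{Introduction}

McKinsey and Tarski \cite{MT44} proved that $\Sf$ is the logic of every dense-in-itself separable metrizable space. Thus no formula of the basic modal language tells apart the real line $\R$, the rational line $\Q$, and the Cantor space $\C$. Bezhanishvili, Gabelaia, and Lucero-Bryan \cite{BGL15} extended the theorem to logics above $\Sf$ by passing to subalgebras of the closure algebras of these spaces. One obstacle they had to overcome is the Baire category theorem, which prevents many countable frames from being interior images of $\R$ or $\C$. In one dimension this obstacle has no effect on the valid formulas.

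In two dimensions it does. Van Benthem, Bezhanishvili, ten Cate, and Sarenac \cite{BBCS06} interpreted $\Box_1$ and $\Box_2$ in a product $X\times Y$ as horizontal and vertical interior. They proved that the logic of $\Q\times\Q$ is the fusion $\Sf\oplus\Sf$, and asked what happens for the reals. Kremer \cite{Kre15} showed by a Baire category argument that the fusion is incomplete for $\R\times\R$. One real factor is enough for this: the formula
\[
\Box_1\Box_2p\to\D_1\Box_2\Box_1\D_1p
\]
is valid in $\R\times\Q$ and is not a theorem of the fusion. It is a weak form of the commutativity law of the Kripke product $\Sf\times\Sf$, which is undecidable \cite{GKWZ05}. Later work has dealt with products of classes of spaces \cite{Kre16,KK26}. To our knowledge, neither a complete calculus nor a decision procedure has been given for the product of $\R$ or $\C$ with a dense-in-itself metrizable space.

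We give both for $\R\times\Q$. We introduce a logic $\RQ$ and prove that it is the logic of $X\times\Q$ for every nonempty dense-in-itself completely metrizable subspace $X$ of $\R$. As in the McKinsey--Tarski theorem, the answer does not depend on whether $X$ is connected or compact. The logic $\RQ$ is decidable, has the finite model property, and is not finitely axiomatizable. We then allow both factors to be uncountable, and axiomatize the logic of all products of second countable Baire spaces. This logic is also decidable. The logics of the individual squares $\R\times\R$ and $\C\times\C$ are not determined here.

The method is as follows. Baire category makes the vertical neighborhoods of most columns of $X\times\Q$ locally uniform. This happens in $X$, which gives one family of axioms, and again in each closed subset of $X$, which gives another. We translate the two families into conditions on finite frames, and extract such frames from the canonical model by recording, along with the usual type of a point, what the nearby uniform columns satisfy. We then map part of $X\times\Q$ onto such a frame, one row at a time. Within a row we use the dissection of an interval by nested Cantor sets, which comes from \cite{BG05} and \cite{BGL15}. The use of a tree as a copy of $\Q$ is in the spirit of \cite{BBCS06}. Axioms of the shape $\D_1\Box_2(\dots)$ also occur in \cite{KK26}, where they come from isolated points.

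The paper is organized as follows. Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:axioms} we define $\RQ$ and prove soundness. In Section~\ref{sec:frames} we construct the finite frames, and in Section~\ref{sec:images} we realize them in $X\times\Q$. The main result is proved in Section~\ref{sec:main}. Section~\ref{sec:baire} deals with products of Baire spaces.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{BRV01} for modal logic and to \cite{Kec95} for topology. Formulas are built from propositional letters by Boolean connectives and $\Box_1,\Box_2$. We write $\D_i$ for $\neg\Box_i\neg$, $\Box$ for $\Box_1\Box_2$, and $\Box^k$ for the $k$-fold iterate of $\Box$. The fusion $\Sf\oplus\Sf$ is the least normal bimodal logic containing the axioms of $\Sf$ for each modality.

Let $X,Y$ be topological spaces. The sets $X\times\{y\}$ are \emph{rows} and the sets $\{x\}\times Y$ are \emph{columns}. A \emph{$1$-neighborhood} of $(x,y)$ is a set $O\times\{y\}$ with $O$ an open neighborhood of $x$, and a \emph{$2$-neighborhood} is a set $\{x\}\times O$ with $O$ an open neighborhood of $y$. A valuation assigns arbitrary subsets of $X\times Y$ to letters, and $\Box_i\varphi$ holds at a point if $\varphi$ holds throughout some $i$-neighborhood of it. The formulas valid in $X\times Y$ form a normal extension of the fusion, the \emph{logic of $X\times Y$}.

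A \emph{frame} is a triple $\F=(W,R_1,R_2)$ with $R_1,R_2$ reflexive and transitive. We let $R^*$ be the transitive closure of $R_1\cup R_2$. By a \emph{cluster} we always mean an $R_1$-cluster, and we call $w$ \emph{quasi-maximal} if $R_1(w)$ is the cluster of $w$.

\begin{definition}
Let $U\subseteq X\times Y$. A map $f:U\to W$ is a \emph{partial interior map} from $X\times Y$ to $\F$ if the following holds for each $z\in U$ and $i=1,2$.
\begin{enumerate}
\item[(I$_i$)] Some $i$-neighborhood of $z$ is contained in $U$ and is mapped into $R_i(f(z))$, and every $i$-neighborhood of $z$ contains a preimage of each point of $R_i(f(z))$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pull}
If $f$ is a partial interior map from $X\times Y$ to $\F$, then every formula satisfiable at a point of the range of $f$ is satisfiable in $X\times Y$.
\end{lemma}

\begin{proof}
Pull the valuation back along $f$. By induction, using (I$_i$) for $\Box_i$, a formula holds at $z\in U$ iff it holds at $f(z)$.
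\end{proof}

We use the following standard facts. The boundary $\partial A$ of an open or closed set $A$ is nowhere dense. A space is \emph{Baire} if its meager sets have dense complements, and every closed subspace of a completely metrizable space is Baire. Every nonempty dense-in-itself completely metrizable space contains a copy of $\C$. Every nonempty countable dense-in-itself metrizable space is homeomorphic to $\Q$ (Sierpi\'nski).

We also use compactness of the canonical model of a normal logic $L$ in this form: if $\delta_{k+1}\to\delta_k\in L$ and $\D_i\delta_k\in w$ for all $k$, then some $R_i$-successor of $w$ contains every $\delta_k$.

\section{The logic $\RQ$ and Baire category}\label{sec:axioms}

For a finite set $P$ of formulas, define $\gamma_k=\gamma_k(P)$ by $\gamma_0=\top$ and
\[
\gamma_{k+1}=\Box_2\bigwedge_{p\in P}\Big((\D_1\Box_1p\to\Box_1p)\wedge\big(\Box_2p\to\Box^k\D_1(p\wedge\gamma_k)\big)\Big).
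\]
By induction on $k$, the fusion proves $\gamma_{k+1}\to\gamma_k$.

\begin{definition}
Let $\RQ$ be the least normal extension of $\Sf\oplus\Sf$ containing, for all $k\in\omega$, all finite $P$, and all $q$, the formulas
\begin{gather}
\D_1\gamma_k(P),\tag{Gen$_k$}\\
\D_1q\to\D_1\Big(\D_1q\wedge\bigwedge_{p\in P}\big(\Box_2p\to\Box_1(\D_1q\to\Box_2\D_1p)\big)\Big).\tag{Her}
\end{gather}
\end{definition}

The formula $\gamma_k$ describes a generic column of $X\times\Q$. Its first conjunct says that the column avoids certain horizontal boundaries. Its second says that whatever holds vertically near a point of the column also holds on a dense set of generic columns in a rectangle around that point. The axiom (Her) is a similar statement inside a closed subset of a row.

In the next two proofs we fix a valuation and a countable base of $Y$. For a basic open set $J$ and $p\in P$, let $A(J,p)$ be the set of $x\in X$ such that $p$ holds throughout $\{x\}\times J$.

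\begin{lemma}\label{lem:gen}
If $X$ is Baire and $Y$ is countable and second countable, then \textup{(Gen$_k$)} is valid in $X\times Y$.
\end{lemma}

\begin{proof}
It suffices to find meager sets $N_k\subseteq X$ such that $\gamma_k$ holds throughout $(X-N_k)\times Y$. Put $N_0=\varnothing$. Obtain $N_{k+1}$ by adding to $N_k$ the countably many nowhere dense sets
\[
\partial\{x:(x,y)\models\Box_1p\}\quad\text{and}\quad\partial\,\overline{A(J,p)-N_k},
\]
where $y\in Y$, $J$ is basic, and $p\in P$.

Let $x\notin N_{k+1}$, $y\in Y$, and $p\in P$. Since $x$ avoids the sets of the first kind, $\D_1\Box_1p\to\Box_1p$ holds at $(x,y)$. Suppose $\Box_2p$ holds at $(x,y)$. Then $x\in A(J,p)-N_k$ for some basic $J\ni y$, so $x$ lies in the interior $O$ of the closure of $A(J,p)-N_k$. Thus $\D_1(p\wedge\gamma_k)$ holds throughout $O\times J$. This rectangle contains a $1$-neighborhood and a $2$-neighborhood of each of its points, so $\Box^k\D_1(p\wedge\gamma_k)$ holds at $(x,y)$. As $y$ is arbitrary, $\gamma_{k+1}$ holds on the whole column of $x$.
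\end{proof}

\begin{lemma}\label{lem:her}
If $X$ is completely metrizable and $Y$ is second countable, then \textup{(Her)} is valid in $X\times Y$.
\end{lemma}

\begin{proof}
Fix $y$, and let $F$ be the closed set $\{x:(x,y)\models\D_1q\}$. Let $N$ be the union of the boundaries, taken in $F$, of the sets $\overline{A(J,p)\cap F}$. Since $F$ is Baire, $F-N$ is dense in $F$. Let $x\in F-N$, and suppose $\Box_2p$ holds at $(x,y)$. Then $x\in A(J,p)$ for some basic $J\ni y$, so $x$ has an open neighborhood $O$ with $O\cap F\subseteq\overline{A(J,p)}$. Hence $\D_1p$ holds throughout $(O\cap F)\times J$, and $\Box_1(\D_1q\to\Box_2\D_1p)$ holds at $(x,y)$.
\end{proof}

\section{Finite frames for $\RQ$}\label{sec:frames}

\begin{definition}
Let $\F=(W,R_1,R_2)$ be a frame and $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item A set $G\subseteq W$ is \emph{$j$-generic} if
\begin{enumerate}
\item[(G1)] $R_j(w)\subseteq G$ for each $w\in G$;
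\item[(G2)] $R_i(w)\cap G\ne\varnothing$ for each $w\in W$;
\item[(G3)] if $w,w'\in G$ and $wR^*w'$, then $wR_jw'$.
\end{enumerate}
\item A point $g$ \emph{follows} $w$ if, whenever $wR_2w'$, there is $g'$ with $gR_2g'$ and $w'R_1g'$.
\item $\F$ is an \emph{$\RQ$-frame} if it is finite, it has a $2$-generic set of quasi-maximal points, and each cluster contains a point that follows all points of that cluster.
\end{enumerate}
\end{definition}

Every point follows itself, and if $g$ follows $w$, then $g$ follows each point of $R_2(w)$.

Fix a formula $\varphi$, and let $\Sigma$ be the set of its subformulas. We work in the canonical model of $\RQ$, with relations $R_1,R_2$. For a point $w$, put $t(w)=w\cap\Sigma$. Let $h(w)$ and $v(w)$ be the sets of formulas in $t(w)$ that begin with $\Box_1$ and $\Box_2$, respectively. A \emph{label} is a set of formulas from $\Sigma$ that begin with $\Box_2$. We identify a label $V$ with its conjunction, so that $V\leftrightarrow\Box_2V\in\RQ$. Let $P$ consist of $\Sigma$ and all labels, and let $\Gamma$ be the set of points containing every $\gamma_k(P)$.

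A label $V$ is \emph{ambient} at $w$ if every point of $R^*(w)$ has an $R_1$-successor in $\Gamma$ containing $V$. A label $U$ is \emph{attached} at $w$ if $\Box_2\D_1U\in w'$ for every $w'\in R_1(w)$ with $h(w')=h(w)$.

\begin{lemma}\label{lem:canon}
\begin{enumerate}
\item[]
\item $\Gamma$ is closed under $R_2$, and every point has an $R_1$-successor in $\Gamma$.
\item The empty label is ambient everywhere. A label ambient at $w$ is ambient throughout $R^*(w)$. If $w\in\Gamma$, then $v(w)$ is ambient at $w$.
\item If $w\in\Gamma$, then $h$ is constant on $R_1(w)$.
\item For every $w$ there is $g\in R_1(w)$ such that $h(g)=h(w)$ and $v(g)$ is attached at $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\gamma_{k+1}$ begins with $\Box_2$. The second assertion follows from (Gen$_k$) by compactness.

(2) The first two assertions follow from (1) and the definition. Let $w\in\Gamma$, $V=v(w)$, and $w'\in R^*(w)$. Then $\Box^k\D_1(V\wedge\gamma_k)\in w$ for every $k$. Hence $\D_1(V\wedge\gamma_k)\in w'$ for all large $k$, and compactness applies.

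(3) If $wR_1w'$, then $h(w)\subseteq h(w')$. If $\Box_1\psi\in h(w')$, then $\D_1\Box_1\psi\in w$, so $\Box_1\psi\in w$ because $\gamma_1\in w$.

(4) Let $q$ be the conjunction of the negations of the formulas $\Box_1\psi\in\Sigma-h(w)$. The fusion proves $q\leftrightarrow\D_1q$, and a point $w'\in R_1(w)$ contains $q$ iff $h(w')=h(w)$. Take the successor $g$ supplied by (Her), and use the conjunct for $p=v(g)$.
\end{proof}

\begin{theorem}\label{thm:fmp}
If $\varphi$ is consistent with $\RQ$ and has $n$ subformulas, then it is satisfiable in an $\RQ$-frame with at most $2^{3n+3}$ points.
\end{theorem}

\begin{proof}
A \emph{state} is a triple $s=(t,V,m)$ for which there is a point $w$, said to \emph{realize} $s$, such that $t=t(w)$, the label $V$ is ambient at $w$, and one of the following holds. Here $U$ ranges over labels.
\begin{itemize}
\item $m=\mathrm{near}(U)$ and $\Box_2\D_1U\in w$.
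\item $m=\mathrm{free}$.
\item $m=\mathrm{block}(U)$, the label $U$ is attached at $w$, and there is a point $g$ with $h(g)=h(w)$ and $v(g)=U$ at which $V$ is ambient and $U$ is attached.
\item $m=\mathrm{top}$, and $gR_1w$ for some $g\in\Gamma$ with $v(g)=V$.
\item $m=\mathrm{generic}$, $w\in\Gamma$, and $v(w)=V$.
\end{itemize}
We call $m$ the \emph{mode} of $s$, and give the five kinds of states the \emph{ranks} $0,1,2,3,3$, respectively. There are at most $2^{3n+3}$ states. We write $h(s),v(s)$ for $h(w),v(w)$, which depend only on $t$.

Let $s=(t,V,m)$ and $s'=(t',V',m')$. Put $sS_1s'$ if $s=s'$, or if $h(s)\subseteq h(s')$, $V\subseteq V'$, and one of the following holds:
\begin{enumerate}
\item[(a)] the rank of $s$ is less than that of $s'$;
\item[(b)] both have rank $2$ and $h(s)\ne h(s')$;
\item[(c)] $h(s)=h(s')$, $V=V'$, and either both have rank $3$ or both have the same mode $\mathrm{block}(U)$.
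\end{enumerate}
Put $sS_2s'$ if $s=s'$, or if $v(s)\subseteq v(s')$, $V\subseteq V'$, and both of the following hold:
\begin{enumerate}
\item[(d)] if $m=\mathrm{generic}$, then $m'=\mathrm{generic}$;
\item[(e)] if $m=\mathrm{near}(U)$, or if $m=\mathrm{block}(U)$ with $U\not\subseteq v(s)$, then $m'=\mathrm{near}(U)$.
\end{enumerate}
Both relations are reflexive and transitive. States of rank $0$ or $1$ form one-point clusters, and the other clusters are the equivalence classes described by (c). Make a letter true at $(t,V,m)$ iff it belongs to $t$.

\medskip
\noindent{\bf Claim 1:} A formula of $\Sigma$ holds at $(t,V,m)$ iff it belongs to $t$.

\smallskip
\noindent\emph{Proof:} We use induction. If $\Box_i\psi\in t$, then $\Box_i\psi$, and hence $\psi$, belongs to the first component of each $S_i$-successor. So let $w$ realize $s=(t,V,m)$, and let $\Box_i\psi\in\Sigma-t$. We need an $S_i$-successor of $s$ whose first component omits $\psi$.

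Let $i=2$, and choose $w'\in R_2(w)$ omitting $\psi$. If $m=\mathrm{generic}$, take $(t(w'),v(w'),\mathrm{generic})$. If $m$ is $\mathrm{near}(U)$ or $\mathrm{block}(U)$, then $\Box_2\D_1U$ belongs to $w$ and so to $w'$; take $(t(w'),V,\mathrm{near}(U))$. Otherwise take $(t(w'),V,\mathrm{free})$.

Let $i=1$. Among the points of $R_1(w)$ omitting $\psi$, choose $w'$ with $h(w')$ maximal under inclusion. If $s$ has rank $3$, take $(t(w'),V,\mathrm{top})$, using Lemma~\ref{lem:canon}(3). If $m=\mathrm{block}(U)$ and $h(w')=h(w)$, take $(t(w'),V,m)$. In all other cases apply Lemma~\ref{lem:canon}(4) to $w'$ to obtain $g$. Since $\Box_1\psi\notin h(w')=h(g)$, some $w''\in R_1(g)$ omits $\psi$, and $h(w'')=h(g)$ by maximality. Then $(t(w''),V,\mathrm{block}(v(g)))$ is a state, and it is an $S_1$-successor of $s$ by (a) or (b).

\medskip
\noindent{\bf Claim 2:} The set $G$ of states of mode generic is $2$-generic and consists of quasi-maximal states.

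\smallskip
\noindent\emph{Proof:} All states of rank $3$ are quasi-maximal, and (G1) is (d). Second components increase along $S_1$ and $S_2$, and for $s\in G$ the second component is $v(s)$. This gives (G3). For (G2), let $w$ realize $s=(t,V,m)$. If $s$ has rank $3$, its cluster meets $G$ by the definition of the modes and Lemma~\ref{lem:canon}(3). Otherwise choose $g\in R_1(w)\cap\Gamma$ containing $V$. Then $(t(g),v(g),\mathrm{generic})$ is an $S_1$-successor of $s$ by (a).

\medskip
\noindent{\bf Claim 3:} Each cluster contains a state that follows all its states.

\smallskip
\noindent\emph{Proof:} This is clear for one-point clusters. In a cluster of rank $3$, any member of $G$ will do, by (G2) and (G3). A cluster of mode $\mathrm{block}(U)$ with second component $V$ contains a state $s_0$ with $v(s_0)=U$, realized by the point $g$ in the definition of the mode. The $S_2$-successors of $s_0$ are all the states $s'=(t',V',m')$ with $U\subseteq v(s')$ and $V\subseteq V'$.

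Let $s$ be in this cluster and $sS_2s'$. We need an $S_2$-successor of $s_0$ that is an $S_1$-successor of $s'$. If $s'=s$, take $s_0$. If $U\subseteq v(s)$, take $s'$. Otherwise $s'=(t',V',\mathrm{near}(U))$. A point realizing $s'$ has an $R_1$-successor $w''$ containing $U$, and we take $(t(w''),V',\mathrm{free})$.

\medskip
Thus the states form an $\RQ$-frame. If $\varphi\in w$, then $\varphi$ holds at $(t(w),\varnothing,\mathrm{free})$.
\end{proof}

\section{$\RQ$-frames as images of $X\times\Q$}\label{sec:images}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:image}
Let $X$ be a nonempty dense-in-itself completely metrizable subspace of $\R$, let $\F=(W,R_1,R_2)$ be an $\RQ$-frame, and let $w_0\in W$. There is a partial interior map $f$ from $X\times\Q$ to $\F$ whose range contains $w_0$.
\end{theorem}

Fix a $2$-generic set $G$ of quasi-maximal points. For $w,u\in W$, let $w^u=u$ if $wR_2u$, and $w^u=w$ otherwise. In either case $wR_2w^u$.

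\subsection{Intervals and the tree of rows}

We may assume $X\subseteq(0,1)$. By an \emph{interval} we mean an open subinterval of $(0,1)$ that meets $X$. By a \emph{Cantor set} we mean a copy of $\C$ that is contained in $X$ and nowhere dense in $X$. Every interval contains a Cantor set: take a slice of a copy of $\C\cong\C\times\C$.

If $B$ is a Cantor set in an interval $J$, its \emph{gaps} are the components of $J-B$ that meet $X$. The \emph{outer} gaps are those, at most two, that lie to the left or to the right of all of $B$. Every neighborhood of a point of $B$ contains infinitely many gaps. Indeed, it contains a point of $B$ that is not an endpoint of a component, and points of $X-B$ converge to this point. Since $B$ has no isolated points, the same remains true after discarding the outer gaps, or a sequence of gaps converging to a point.

It follows that the remaining gaps can be \emph{colored densely} by any nonempty finite set, meaning that each neighborhood of each point of $B$ contains a gap of each color. To do so, run through the rational intervals meeting $B$ and color unused gaps inside them; color any gaps left over arbitrarily.

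Let $T$ be the tree of finite sequences over $\omega\times W$. The children of $y\in T$ are written $y(k,u)$, and $T_y$ is the set of extensions of $y$, including $y$. Give $T$ the topology whose basic neighborhoods of $y$ are
\[
\{y\}\cup\bigcup\{T_{y(k,u)}:k\ge n,\ u\in W\}\qquad(n\in\omega).
\]
These sets are clopen, and $T$ is a countable dense-in-itself $T_1$-space with a countable base. Hence $T$ is metrizable, and we identify it with $\Q$.

Choose pairwise disjoint sets $Z_y\subseteq X$, for $y\in T$, each of which contains a Cantor set inside every interval. This is done by choosing countably many disjoint Cantor sets one after another. All points that receive special treatment for the first time on row $y$ will come from $Z_y$.

\subsection{Tasks}

By recursion on $y$, we give each row $y$ finitely many \emph{tasks}, of two kinds:
\begin{itemize}
\item a \emph{plain task} $(I,w)$, where $I$ is an interval and $w\in G$;
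\item a \emph{centered task} $(I,K,c,w,g)$, where $K$ is a Cantor set in the interval $I$, $c\in K$, and $g$ follows $w$.
\end{itemize}
In both cases $w$ is the \emph{base} of the task. The intervals of the tasks at $y$ will be pairwise disjoint, and their union, intersected with $X$, will be the domain of $f(\cdot,y)$. The Cantor set of a task at $y$ will lie in the union of the sets $Z_{y'}$ for initial segments $y'$ of $y$.

The root of $T$ gets the single task $((0,1),K,c,w_0,w_0)$, with $K$ a Cantor set in the root's own set $Z_y$ and $c\in K$ arbitrary.

\subsection{Defining $f$ on a row}

Consider a task at $y$ with interval $I$ and base $w$. We partition $I\cap X$ into countably many \emph{cells}. Each cell has a \emph{default value} and a countable set of \emph{marked points} with prescribed values. At an unmarked point $x$, we let $f(x,y)$ be the default value of its cell.

We first say how to \emph{fill} an interval $J$ from a point $u\in W$.
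\begin{itemize}
\item If $u$ is quasi-maximal, $J\cap X$ becomes a cell, called a \emph{filler}. Its default value is a point of $G$ in the cluster of $u$, which exists by (G2). We mark points of $Z_y\cap J$ and give them values in this cluster, so that each value in the cluster is taken on a dense subset of $J\cap X$.
\item Otherwise we choose a Cantor set $B\subseteq Z_y\cap J$ as a cell, called a \emph{block}. Its default value is a point of the cluster of $u$ that follows the whole cluster. We mark points of $B$ and give them values in the cluster, so that each value in the cluster is taken on a dense subset of $B$. We color the gaps of $B$ densely by the points of $R_1(u)$ outside the cluster of $u$, and fill each gap from its color. The outer gaps may be given any of these colors.
\end{itemize}
The recursion has finite depth because $W$ is finite. By induction on this depth, the values taken in $J$ are exactly the points of $R_1(u)$, and (I$_1$) holds at every point of $(J\cap X)\times\{y\}$.

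For a plain task, $I\cap X$ becomes a filler with default value $w$.

For a centered task, choose $g^+$ with $gR_2g^+$ and $wR_1g^+$, taking $g^+=w$ if $g=w$. Make $K$ a cell with default value $g^+$ and with the single marked point $c$, of value $w$. Choose distinct gaps $J_0,J_1,\dots$ of $K$ converging to $c$. Color the other gaps densely by $R_1(g^+)$, and fill them from their colors. Fill each $J_n$ from $w$. If $w$ is not quasi-maximal, give the outer gaps of the first block chosen in $J_n$ a quasi-maximal color from $R_1(g^+)$.

\begin{lemma}\label{lem:row}
All values assigned by the task lie in $R_1(w)$, and \textup{(I$_1$)} holds at every point of $(I\cap X)\times\{y\}$.
\end{lemma}

\begin{proof}
The first assertion is clear, and only the points of $K$ remain to be checked for the second. At $c$ it holds because each $J_n$ takes all values in $R_1(w)$. Let $x\in K-\{c\}$. By the dense coloring, every value in $R_1(g^+)$ is taken arbitrarily near $x$. If $w$ is quasi-maximal, then $R_1(w)=R_1(g^+)$ and we are done. Otherwise, a small neighborhood of $x$ omits $c$, meets only finitely many $J_n$, and meets these only in the outer gaps of their first blocks. All its values therefore lie in $R_1(g^+)$.
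\end{proof}

\subsection{Passing to the children}

Keep the same task at $y$. Its \emph{compact cells} are $K$, if present, and the blocks. Enumerate them as $B_0,B_1,\dots$; this list may be finite or empty. Enumerate the marked points without repetition as $c_0,c_1,\dots$. If the task is centered, let $B_0=K$ and $c_0=c$.

At \emph{level} $k$, the \emph{active points} are $c_0,\dots,c_k$. The \emph{active cells} are $B_0,\dots,B_k$ together with the compact cells containing active points. Choose positive numbers $\delta_k$ decreasing to $0$ such that:
\begin{itemize}
\item distinct points among $c_0,\dots,c_{k+1}$ are more than $2\delta_k$ apart;
\item distinct active cells of level $k$ are more than $\delta_k$ apart, and so are an active point and an active cell not containing it.
\end{itemize}

\begin{lemma}\label{lem:far}
If $x$ is unmarked, then for infinitely many $k$ its distance from $\{c_0,\dots,c_k\}$ is at least $\delta_k$.
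\end{lemma}

\begin{proof}
Otherwise, for all large $k$ there is $j(k)\le k$ with $|x-c_{j(k)}|<\delta_k$. Then $|c_{j(k)}-c_{j(k+1)}|<2\delta_k$, so $j(k)$ is eventually constant and $x$ is marked.
\end{proof}

Let $y'=y(k,u)$. Cut $I$ into finitely many open pieces of length less than $\delta_k$, at points of the dense set $Z_{y'}\cup(\R-X)$. No cut point is marked or lies in a compact cell, since $Z_{y'}$ is disjoint from the sets $Z$ used so far on this branch. Each piece $I'$ that meets $X$ receives a task at $y'$, according to the first of the following cases that applies.
\begin{enumerate}
\item[(1)] $I'$ contains an active point $c'$. Put $w'=f(c',y)^u$.

If $c'$ lies in a compact cell $B$, the task is $(I',B\cap I',c',w',g_B)$. Here $g_B=g$ if $B=K$, and $g_B$ is the default value of $B$ if $B$ is a block. The point $g_B$ follows $f(c',y)$, and hence follows $w'$.

If $c'$ lies in a filler, the task is $(I',K',c',w',w')$. Here $K'$ is the union of $\{c'\}$ and a sequence of disjoint Cantor sets in $Z_{y'}\cap I'$ converging to $c'$.
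\item[(2)] $I'$ meets an active cell $B$, with default value $d$. The task is $(I',B\cap I',c',d^u,d^u)$, where $c'\in B\cap I'$ is arbitrary.
\item[(3)] $I'\cap X$ lies in a filler, with default value $d$. The task is $(I',d^u)$; note that $d^u\in G$ by (G1).
\item[(4)] Otherwise the task is $(I',d)$ for some $d\in R_1(w)\cap G$.
\end{enumerate}
By the choice of $\delta_k$, a piece contains at most one active point and meets at most one active cell, and if it does both, the point lies in the cell. So the tasks are well defined. This completes the definition of $f$.

\subsection{The vertical condition}

\begin{lemma}\label{lem:inv}
Consider a task at $y$ with interval $I$ and base $w$, and let $z\in T_y$.
\begin{enumerate}
\item If $x\in I$ and $f(x,z)$ is defined, then $wR^*f(x,z)$.
\item If the task is $(I,K,c,w,g)$, then $f$ is defined on $K\times\{z\}$. Moreover, $wR_2f(c,z)$, and $gR_2f(x,z)$ for each $x\in K-\{c\}$.
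\item Suppose $x\in I\cap X$ is not in the Cantor set of the task, if there is one, and $x\notin Z_{z'}$ for all $z'\in T_y$. Then $x$ is an unmarked point of a filler on row $z$. In particular $f(x,z)\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the distance from $y$ to $z$, for all tasks at once.

(1) This follows from Lemma~\ref{lem:row}, since the base of each task created at a child of $y$ lies in $R^*(w)$.

(2) The case $z=y$ is clear. Let $z\in T_{y(k,u)}$. The cell $K$ and the point $c$ are active at every level. The piece containing $c$ gets the task $(I',K\cap I',c,w^u,g)$. Every other piece meeting $K$ gets a task whose last two components both equal $(g^+)^u\in R_2(g)$. Now apply the induction hypothesis.

(3) On row $y$, the blocks and the marked points of fillers lie in $Z_y$, so $x$ is an unmarked point of a filler. At a child $y'$, the point $x$ is not a cut point. The Cantor set of each new task consists of points of compact cells, marked points, and points of $Z_{y'}$, so it omits $x$. Thus the hypotheses hold again at $y'$.
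\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
The value $w_0$ is taken on the root row, and (I$_1$) holds by Lemma~\ref{lem:row}. Let $f(x,y)=s$. To obtain (I$_2$) at $(x,y)$, it suffices to prove:
\begin{enumerate}
\item[(A)] for all large $k$, all $u$, and all $z\in T_{y(k,u)}$, the value $f(x,z)$ is defined and lies in $R_2(s)$;
\item[(B)] for infinitely many $k$, we have $f(x,y(k,u))=s^u$ for all $u$.
\end{enumerate}
We use the notation for the task at $y$ whose interval contains $x$.

\smallskip
\noindent{\bf Case 1:} $x$ is marked. For large $k$ it is active, so it is the center of a task at $y(k,u)$ with base $s^u$. This gives (B), and Lemma~\ref{lem:inv}(2) gives (A).

\smallskip
\noindent{\bf Case 2:} $x$ is an unmarked point of a compact cell $B$. Then $s$ is the default value of $B$. For large $k$ the cell is active, so the piece containing $x$ falls under (1) or (2).

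Under (2), the value at $(x,y(k,u))$ is $s^u$, and Lemma~\ref{lem:inv}(2) gives the conclusion of (A). By Lemma~\ref{lem:far}, there are infinitely many $k$ for which (2) applies for all $u$. This proves (B).

If $B=K$, then (1) does not apply for large $k$, because $c$ is the only marked point of $K$ and $\delta_k\to0$. If $B$ is a block and (1) applies, then $x$ is not the center of the new task and $g_B=s$. So Lemma~\ref{lem:inv}(2) again gives the conclusion of (A).

\smallskip
\noindent{\bf Case 3:} $x$ is an unmarked point of a filler. Then $s\in G$. The point $x$ belongs to at most one of the sets $Z_z$. Hence, for large $k$ and all $u$, it belongs to no $Z_z$ with $z\in T_{y(k,u)}$, and in particular is not a cut point.

For large $k$, the piece containing $x$ lies in the interval of the filler, and so falls under (1) or (3). In both cases the base of the new task lies in $R^*(s)$, and $x$ is not in its Cantor set. By parts (1) and (3) of Lemma~\ref{lem:inv}, we have $f(x,z)\in G\cap R^*(s)$ for all $z\in T_{y(k,u)}$. Now (G3) gives (A). By Lemma~\ref{lem:far}, there are infinitely many $k$ for which (3) applies for all $u$. For large such $k$, the point $x$ is unmarked in a filler with default value $s^u$ on row $y(k,u)$. This proves (B).
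\end{proof}

\section{Completeness for $\R\times\Q$}\label{sec:main}

\begin{theorem}[Main Result]\label{thm:main}
Let $X$ be a nonempty dense-in-itself completely metrizable subspace of $\R$, and let $\varphi$ be a formula. The following are equivalent.
\begin{enumerate}
\item $\varphi\in\RQ$.
\item $\varphi$ is valid in $X'\times\Q$ for every completely metrizable space $X'$.
\item $\varphi$ is valid in $X\times\Q$.
\item $\varphi$ is valid in every $\RQ$-frame.
\item $\varphi$ is valid in every $\RQ$-frame with at most $2^{3n+3}$ points, where $n$ is the number of subformulas of $\neg\varphi$.
\end{enumerate}
In particular, $\RQ$ is the logic of $\R\times\Q$ and of $\C\times\Q$, has the finite model property, and is decidable.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:gen} and~\ref{lem:her} give (1)$\Rightarrow$(2). Theorem~\ref{thm:image} and Lemma~\ref{lem:pull} give (3)$\Rightarrow$(4). Theorem~\ref{thm:fmp} gives (5)$\Rightarrow$(1). The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are trivial. Condition (5) can be checked by a finite search.
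\end{proof}

\begin{corollary}
Let $X'$ be completely metrizable, and suppose that an open subspace of $X'$ has a continuous open map onto $\R$ or onto $\C$. Then $\RQ$ is the logic of $X'\times\Q$. This applies to every metrizable manifold of positive dimension, every nonzero Banach space, and the Hilbert cube.
\end{corollary}

\begin{proof}
Soundness is part of Theorem~\ref{thm:main}. For completeness, compose the product of the given map and the identity of $\Q$ with the partial interior map of Theorem~\ref{thm:image}. The result is again a partial interior map, with the same range.
\end{proof}

\begin{remark}
The Borel subsets of $X\times\Q$ are closed under both interior operators, so they form a general space in the bimodal analogue of the sense of \cite{BGL15}. The fibers of the map in Theorem~\ref{thm:image} are Borel. Hence this general space also has the logic $\RQ$.
\end{remark}

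Infinitely many axioms are necessary.

\begin{theorem}
The logic of $\R\times\Q$ is not finitely axiomatizable.
\end{theorem}

\begin{proof}
For $n\ge2$, let $\F_n$ have the points $r,z,a_1,\dots,a_{2n}$. Its relations are the reflexive closures of the following:
\begin{align*}
R_1&:\quad r\leftrightarrow a_1,\quad a_{2j}\to a_{2j+1}\ (1\le j<n),\quad a_j\to z\ (2\le j<2n);\\
R_2&:\quad r\to z,\quad a_{2j-1}\to a_{2j}\ (1\le j\le n).
\end{align*}
Both are transitive. The only proper cluster is $\{r,a_1\}$, and $r$ follows both its points. Therefore (Her) is valid in $\F_n$: from a point satisfying $\D_1q$, pass to a cluster that is maximal among those satisfying $\D_1q$, and take a point following this cluster.

Let $G=\{r,z,a_{2n}\}$. Its points are quasi-maximal, and it satisfies (G1) and (G2) for $j=2$. The points $z$ and $a_{2n}$ have no proper successors. If $k<n$, then every point within the scope of $\Box^k$ at $r$ has $r$ or $z$ as an $R_1$-successor, and $r,z\in R_2(r)$. By induction, $\gamma_k(P)$ holds throughout $G$ for all $k\le n$, all $P$, and all valuations. So (Gen$_k$) is valid in $\F_n$ for $k\le n$.

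Now let $p$ hold exactly at $r$ and $z$, and let $P=\{p\}$. Then $\gamma_{n+1}$ fails at $r$, because $\Box_2p$ holds at $r$ and $\D_1p$ fails at $a_{2n}$. It also fails at $a_1$, because $\D_1\Box_1p\to\Box_1p$ fails at $a_2$. Thus $\F_n$ refutes (Gen$_{n+1}$). Every finite subset of $\RQ$ is derivable from finitely many axioms, and so is valid in some $\F_n$. Hence it does not axiomatize $\RQ$.
\end{proof}

\section{Completeness for products of Baire spaces}\label{sec:baire}

We now use Baire category in both factors. Define $\beta^2_k(P)$ by the recursion for $\gamma_k(P)$ with the conjunct $\D_1\Box_1p\to\Box_1p$ deleted. Obtain $\beta^1_k(P)$ by interchanging the two modalities in this recursion. Let $\BB$ be the least normal extension of the fusion containing all formulas $\D_1\beta^2_k(P)$ and $\D_2\beta^1_k(P)$.

We first describe the space for which $\BB$ will be complete. Call the elements of $\omega\cup\{*\}$ \emph{commands}, and introduce for each command $a$ a new symbol $\bar a$, its \emph{echo}. Let $\Lambda$ be the discrete space of commands and echoes, so that $\Lambda^\omega$ is homeomorphic to the irrationals. Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Call $x\in\Lambda^\omega$ \emph{busy} if $\{n:x_n=*\}\in\mathcal U$, and \emph{quiet} if all but finitely many $x_n$ are echoes. Let $\mathbf B$ be the subspace of sequences that are busy or quiet.

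\begin{lemma}\label{lem:B}
$\mathbf B$ is a Baire space.
\end{lemma}

\begin{proof}
We adapt the usual proof that an ultrafilter is not meager. Let $O_0,O_1,\dots$ be dense open subsets of $\Lambda^\omega$, and let $\sigma$ be a finite sequence. Build $x$ and $x'$, both extending $\sigma$, in stages. At stage $m$, extend one and then the other far enough to force it into $O_m$, each time padding the other sequence with $*$. Both sequences lie in every $O_m$, and beyond $\sigma$ at least one of $x_n,x'_n$ is $*$. So one of them is busy. Thus $\mathbf B$ has dense intersection with every dense $G_\delta$-subset of $\Lambda^\omega$, and hence is Baire.
\end{proof}

\begin{theorem}
For a formula $\varphi$, the following are equivalent.
\begin{enumerate}
\item $\varphi\in\BB$.
\item $\varphi$ is valid in every product of two second countable Baire spaces.
\item $\varphi$ is valid in $\mathbf B\times\mathbf B$.
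\item $\varphi$ is valid in every finite frame that has a $1$-generic set and a $2$-generic set.
\end{enumerate}
Moreover, $\BB$ is decidable.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): In the proof of Lemma~\ref{lem:gen}, countability of $Y$ was used only for the deleted conjunct. Apply the rest of that proof in each direction.

(2)$\Rightarrow$(3): This follows from Lemma~\ref{lem:B}.

(3)$\Rightarrow$(4): Let $(W,R_1,R_2)$ be a finite frame with a $j$-generic set $G_j$ for $j=1,2$, and let $w_0\in W$. For $w\in W$, choose $g_1(w)\in R_2(w)\cap G_1$ and $g_2(w)\in R_1(w)\cap G_2$. Fix $e:\omega\to W$ taking each value at least twice. For $a,b\in\Lambda$, define $\tau(w,a,b)\in W$ as follows.
\begin{itemize}
\item If $a,b$ are both echoes or both in $\omega$, it is $w$.
\item If $a=b=*$, it is $g_1(g_2(w))$, which lies in $G_1\cap G_2$.
\item If $a\in\omega$ and $b=*$, it is $e(a)$ when $e(a)\in G_1\cap R^*(w)$, and $g_1(w)$ otherwise.
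\item Let $a$ be a command and $b$ an echo. If $w\in G_2$ and $b=\bar a$, it is $w$. Failing this, it is $g_2(w)$ if $a=*$; it is $e(a)$ if $a\in\omega$ and $wR_1e(a)$; and it is $w$ otherwise.
\item The remaining cases are obtained by interchanging $a$ with $b$ and the index $1$ with $2$.
\end{itemize}
The value $w'=\tau(w,a,b)$ always lies in $R^*(w)$. If $b$ is an echo, then $wR_1w'$, and if $b=*$, then $w'\in G_1$. The symmetric statements hold for $a$.

For $x,y\in\mathbf B$, define a run by $w_{n+1}=\tau(w_n,x_n,y_n)$, starting from $w_0$. Let $f(x,y)$ be a point occurring infinitely often in the run, chosen in $G_1$ if $y$ is busy and in $G_2$ if $x$ is busy. This is possible even if both are busy, since then $x_n=y_n=*$ for infinitely many $n$. If $x,y$ consist of echoes, then $f(x,y)=w_0$. We verify (I$_1$) at $(x,y)$; the proof of (I$_2$) is symmetric. Put $s=f(x,y)$, and let $sR_1u$.

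Suppose $y$ is quiet. There are arbitrarily large $n$ such that $w_n=s$ and $y_m$ is an echo for all $m\ge n$. If $x'$ agrees with $x$ below such an $n$, then all later steps of its run are $R_1$-steps, so $sR_1f(x',y)$. To obtain the value $u$, choose $x'_n=a$ with $e(a)=u$ and $\bar a\ne y_n$, and continue $x'$ with echoes.

Suppose $y$ is busy. Then $s,u\in G_1$. If $w_n=s$ and $x'$ agrees with $x$ below $n$, then $f(x',y)\in G_1\cap R^*(s)$, so $sR_1f(x',y)$ by (G3). To obtain the value $u$, take any large $n$ with $y_n=*$. Since $s$ occurs later in the run, $w_nR^*u$. Let $x'$ agree with $x$ below $n$, and choose $x'_n=a$ with $e(a)=u$. For $m>n$, let $x'_m$ be the echo of $y_m$ if $y_m$ is a command, and any echo otherwise. Then $x'$ is quiet, and its run moves to $u$ at step $n$ and stays there.

Thus $f$ is a partial interior map, and Lemma~\ref{lem:pull} applies.

(4)$\Rightarrow$(1): Let $\varphi\notin\BB$, let $\Sigma$ be its set of subformulas, and work in the canonical model of $\BB$. Let $b_j(w)$ be the set of formulas of $w\cap\Sigma$ that begin with $\Box_j$. Define $j$-labels, the set $\Gamma_j$, and $j$-ambience as in Section~\ref{sec:frames}, using $\beta^j_k$ in place of $\gamma_k$ and interchanging the indices when $j=1$. Parts (1) and (2) of Lemma~\ref{lem:canon} hold in both directions, with the same proofs.

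A state is now a tuple $s=(t,V_1,V_2,E)$, with $E\subseteq\{1,2\}$, realized by a point $w$ in the following sense: $t=w\cap\Sigma$; each $V_j$ is $j$-ambient at $w$; and for $j\in E$ we have $w\in\Gamma_j$ and $V_j=b_j(w)$. Put $sS_js'$ if
\[
b_j(t)\subseteq b_j(t'),\quad V_1\subseteq V_1',\quad V_2\subseteq V_2',\quad\text{and}\quad j\in E\Rightarrow j\in E'.
\]
These relations are reflexive and transitive.

Suppose $w$ realizes $s$ and $wR_jw'$. Then $w'$ realizes an $S_j$-successor of $s$: take $E'=E\cap\{j\}$, replace $V_j$ by $b_j(w')$ if $j\in E$, and keep the other labels. As in Claim~1 of Theorem~\ref{thm:fmp}, it follows that a formula of $\Sigma$ holds at a state iff it belongs to its first component. In particular, $\varphi$ is refuted.

Let $G_i$ be the set of states with $i\in E$. It satisfies (G1) by definition, and (G3) because labels increase along both relations. For (G2), let $j\ne i$, and choose $w'\in R_j(w)\cap\Gamma_i$ containing $V_i$. In the successor just described, add $i$ to $E'$ and replace $V_i$ by $b_i(w')$. The result is an $S_j$-successor of $s$ in $G_i$.

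There are at most $2^{2|\Sigma|+2}$ states. So it suffices to check (4) on frames of this size, and $\BB$ is decidable.
\end{proof}

\begin{remark}
If both factors are separable and completely metrizable, then Lemma~\ref{lem:her} applies in both directions. Thus the logic of $\C\times\C$ contains $\BB$, the axioms (Her), and their mirror images. We leave it as an open problem whether the logic of $\C\times\C$ is decidable.
\end{remark}

\end{document}
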